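\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\dexp}{2^{2^{\OO(k^2)}}}

\title{Survivable network design is fixed-parameter tractable\\ in the number of new edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of survivable network augmentation consists of an undirected graph $G$, a set $L$ of candidate links, a requirement $r(u,v)$ for each pair of vertices, and an integer $k$.
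We ask for at most $k$ links whose addition gives every pair $u,v$ at least $r(u,v)$ edge-disjoint paths.
We prove that this problem is fixed-parameter tractable (FPT) in $k$ alone, however large or uneven the requirements are: a deterministic algorithm solves inputs of length $N$ in time $\dexp N^{\OO(1)}$.
Tractability was known when $G$ has no edges [Feldmann, Mukherjee, and van Leeuwen, SOSA'22] and when all requirements are equal [Korhonen and Thorup, 2026].

The algorithm also handles element connectivity and hypergraphs.
More generally, it covers any symmetric skew-supermodular function given by a maximization oracle.
We further obtain a parameterized approximation scheme for links with costs, and a Helly-type theorem for cut constraints.
\end{abstract}

\section{Introduction}

In survivable network design, each pair of vertices specifies how many disjoint paths it needs, and the goal is to meet all these requirements cheaply.
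The problem contains Steiner tree, Steiner forest, and connectivity augmentation, and it has been studied through exact algorithms~\cite{ET76,Fra92}, approximation algorithms~\cite{WGMV95,Jai01,FJW06,HZ23}, and parameterized algorithms~\cite{DW71,MV15,FML22,KT26}.
We consider the setting where a large network is already in place and only a few edges may be added to it.

The input of \emph{survivable network augmentation} is an undirected graph $G$ with positive integer edge capacities, a set $L$ of \emph{links} between vertices of $G$, a non-negative integer \emph{requirement} $r(u,v)$ for each pair of vertices, and a budget $k$.
An edge of capacity $c$ stands for $c$ parallel edges, every link has capacity one, and numbers are written in binary.
A solution is a set $S \subseteq L$ of at most $k$ links such that $G+S$ has $r(u,v)$ edge-disjoint paths between $u$ and $v$, for all $u,v$.
The problem is also known as \emph{local edge connectivity augmentation}.
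In its \emph{element connectivity} version, only designated terminals have requirements, and the paths may share neither edges nor non-terminal vertices.

If every pair of vertices may be joined by any number of links, the problem is solvable in polynomial time by a theorem of Frank~\cite{Fra92}.
With a prescribed set $L$ it is NP-hard, and Jain's iterative rounding gives a $2$-approximation~\cite{Jai01}.
Parameterized algorithms have been developed for two special cases.

The first is the case of \emph{uniform requirements}, where $r$ is a constant $\lambda$.
Augmenting a connected graph to $\lambda=2$ is FPT in $k$ by the work of Nagamochi~\cite{Nag03} and of Guo and Uhlmann~\cite{GU10}.
Marx and V\'egh~\cite{MV15} handled an increase from $\lambda-1$ to $\lambda$ for every $\lambda$, with costs on the links.
Basavaraju et al.~\cite{BFG14} made this single-exponential, and Nutov~\cite{Nut24} extended it to covering intersecting biset families.
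Korhonen and Thorup~\cite{KT26} then solved the uniform problem on arbitrary graphs in time $2^{\OO(k \log k)} N^{\OO(1)}$, where $N$ denotes the length of the input.

The second is the case where $G$ has \emph{no edges}, so that $k$ bounds the size of the whole network.
The algorithm of Dreyfus and Wagner~\cite{DW71} for Steiner tree belongs here.
Feldmann, Mukherjee, and van Leeuwen~\cite{FML22} gave a $2^{\OO(k \log k)} N^{\OO(1)}$ time algorithm for arbitrary requirements and costs, for both edge and element connectivity.
They also showed that the vertex-disjoint and directed variants are W[1]-hard.

To our knowledge, the complexity of the common generalization of these two cases has remained open.
We settle it, with no dependence on the requirements or on the number of terminals.

\begin{theorem}\label{thm:main}
Survivable network augmentation can be solved deterministically in time $\dexp N^{\OO(1)}$.
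The same holds when $G$ is a hypergraph, and for element connectivity.
\end{theorem}

The proof uses only the property of cuts on which Jain's algorithm rests.
A function $p \colon 2^V \to \mathbb{Z}$ with $p(\emptyset)=0$ is \emph{symmetric} if $p(X)=p(V \setminus X)$ for all $X$.
It is \emph{skew-supermodular} if all $X,Y \subseteq V$ satisfy at least one of
\begin{align}
p(X)+p(Y) &\le p(X \cap Y)+p(X \cup Y), \label{eq:sup}\\
p(X)+p(Y) &\le p(X \setminus Y)+p(Y \setminus X). \label{eq:neg}
\end{align}
A collection of links \emph{covers} $p$ if, for every $X \subseteq V$, at least $p(X)$ of them have exactly one end in $X$.
A \emph{maximization oracle} receives sets $U \subseteq U' \subseteq V$ and returns the maximum of $0$ and the values $p(X)$ with $U \subseteq X \subseteq U'$.
We count oracle calls and arithmetic operations as single steps.

\begin{theorem}\label{thm:cover}
Given a maximization oracle for a symmetric skew-supermodular function $p$ on $V$, a set $L$ of links, and an integer $k$, we can in time $\dexp (|V|+|L|)^{\OO(1)}$ find at most $k$ links of $L$ that cover $p$, or conclude that no such links exist.
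\end{theorem}

Behind the algorithm is a structural fact: infeasibility is always explained by a bounded number of cuts.

\begin{theorem}\label{thm:helly}
Let $p$ be a symmetric skew-supermodular function on $V$, and let $L_1,\ldots,L_k$ be non-empty sets of links.
Suppose that no choice of one link from each $L_i$ covers $p$.
Then there is a family of at most $\dexp$ subsets of $V$ such that, for every such choice, some member $X$ of the family is crossed by fewer than $p(X)$ of the chosen links.
\end{theorem}

For links with arbitrary costs we obtain a parameterized approximation scheme (Corollary~\ref{cor:costs}), but not an exact algorithm.
In the two special cases above, the earlier algorithms remain faster than ours.

\paragraph{Outline of the algorithm.}
By color coding, it is enough to choose one link from each of $k$ lists.
We call a tuple of lists a \emph{box}.
Orient the links, and for each list contract all tails into one vertex and all heads into another.
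Each list then becomes a single link, and we get a relaxation whose feasibility is easy to test.
If the relaxation is infeasible, then one cut rules out the entire box.
Our algorithm either finds a solution or divides the box into boundedly many sub-boxes, each ruled out in this way.

The relaxation is summarized by a table of $2^{\OO(k)}$ cut deficiencies, its \emph{profile}.
Shrinking the lists can only increase the entries, and they are at most $k$ while the relaxation is feasible.
We can therefore afford to start over whenever the profile changes.

While the profile stays the same, we grow a set $H$ of actual links, each standing in for its list.
We ask recursively whether $H$ can be completed from the remaining lists.
If it cannot, the recursion returns cuts that explain the failure.
The main lemma turns such a cut into one more link for $H$.
It locates a minimal deficient set that $H$ has not reached, and finds a list inside that set with a link that continues a loose end of $H$.
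Since $H$ grows at most $k$ times, the process stops.

\paragraph{Comparison to earlier techniques.}
The algorithm of~\cite{FML22} decomposes the solution into trees using the reduction lemma of Chekuri and Korula~\cite{CK14}, and then colors all edges of these trees.
In our setting the trees may contain arbitrarily many edges of $G$.
The algorithm of~\cite{KT26} discards links until only $\OO(k)$ of them leave a well-connected region.
This relies on the requirements being uniform: already for one pair with requirement $1$, many first links can look alike while only one of them starts a short path.
As in~\cite{KT26}, we use an extremal minimum cut to certify that one link can replace another (Claim~\ref{cl:tie}).
We also use the standard properties of uncrossable families~\cite{WGMV95} and an uncrossing argument in the style of~\cite{Fra92}.
Algorithms that return either a solution or a small set of witnesses against all candidates were studied, together with Helly properties, by Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST19}.
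Restarting whenever a bounded potential grows is familiar from proofs of regularity lemmas.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects basic facts and introduces boxes.
Theorems~\ref{thm:cover} and~\ref{thm:helly} are proved in Section~\ref{sec:cover}.
Section~\ref{sec:sndp} derives Theorem~\ref{thm:main} and treats costs, and Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

We fix a finite set $V$ of vertices and write $n=|V|$.
A link joins two distinct vertices, and parallel links are allowed.
Each link has an arbitrary fixed orientation, which serves only to name its ends the \emph{tail} and the \emph{head}.
A link \emph{crosses} $X \subseteq V$ if exactly one of its ends is in $X$.
For a multiset $H$ of links, $d_H(X)$ is the number of its links that cross $X$.

A set $X$ \emph{splits} a set $Y$ if both $Y \cap X$ and $Y \setminus X$ are non-empty.
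It \emph{separates} a vertex $v$ from a non-empty set $Y$ if one of $\{v\}$ and $Y$ is contained in $X$ and the other is disjoint from $X$.

\subsection{Skew-supermodular functions}

From now on $p$ is a symmetric skew-supermodular function with a maximization oracle.
The cut function of a graph or hypergraph satisfies the reverse of both \eqref{eq:sup} and \eqref{eq:neg}.
This gives the first part of the next observation.
For the second part, try all ways of placing the ends of the links of $H$ inside or outside the set.

\begin{observation}\label{obs:residual}
For a multiset $H$ of links, $p-d_H$ is symmetric and skew-supermodular.
An oracle call for $p-d_H$ can be answered with at most $4^{|H|}$ oracle calls for $p$.
\end{observation}

A set $X$ is \emph{deficient} if $p(X)>0$.
A \emph{transversal} is a set $T \subseteq V$ that intersects every deficient set.
A transversal for $p$ is also one for $p-d_H$.

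\begin{lemma}\label{lem:transversal}
An inclusion-minimal transversal $T$ can be found with $n$ oracle calls.
There are pairwise disjoint sets whose $p$-values sum to at least $|T|$.
In particular, if some $k$ links cover $p$, then $|T| \le 2k$.
\end{lemma}
\begin{proof}
The set $V$ is a transversal, and one oracle call tests whether a given set is a transversal.
So we find $T$ by deleting vertices greedily.

Consider families of sets in which no vertex of $T$ lies in two members and whose $p$-values sum to at least $|T|$.
Such a family exists, since by minimality each $t \in T$ has a deficient set that meets $T$ exactly in $t$.
Choose one that minimizes the sum of the sizes of its members.
Suppose that two members $X,Y$ intersect.
The set $X \cap Y$ avoids $T$, so $p(X \cap Y) \le 0$.
If \eqref{eq:sup} holds, replace $X$ and $Y$ by $X \cup Y$, and otherwise replace them by $X \setminus Y$ and $Y \setminus X$.
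Either replacement contradicts the choice of the family.
Thus the members are disjoint, and each link crosses at most two of them.
\end{proof}

Once the trace on a transversal is fixed, the maximizers of $p$ form a lattice.

\begin{lemma}\label{lem:lattice}
Let $T$ be a transversal, and let $U \subseteq U' \subseteq V$ be such that $U' \setminus U$ avoids $T$.
Suppose that the interval $\{X \mid U \subseteq X \subseteq U'\}$ contains a deficient set.
Then the maximizers of $p$ on this interval are closed under union and intersection.
The smallest and the largest maximizer can be found with $\OO(n)$ oracle calls.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be maximizers.
Both $X \setminus Y$ and $Y \setminus X$ avoid $T$, so \eqref{eq:neg} fails.
Hence \eqref{eq:sup} holds, and $X \cap Y$ and $X \cup Y$ are maximizers.
A vertex of $U' \setminus U$ is in the smallest maximizer if and only if removing it from $U'$ lowers the answer of the oracle.
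It is in the largest maximizer if and only if adding it to $U$ leaves the answer unchanged.
\end{proof}

\subsection{Boxes}

Fix a transversal $T$.
A \emph{box} is a tuple $\B=(L_i)_{i \in I}$ of non-empty sets of links, called its \emph{lists}.
A \emph{selection} of $\B$ consists of one link from each list, and we regard it as a multiset.
A \emph{sub-box} $\B' \subseteq \B$ is obtained by replacing each list by a non-empty subset.

Each index $i \in I$ has two \emph{ports}.
The \emph{domain} of one is the set of tails of the links in $L_i$, and the domain of the other is the set of their heads.
In addition, each $t \in T$ is a port with domain $\{t\}$.
We write $Q$ for the set of all ports and $D_\B(x)$ for the domain of a port $x$.
For $P \subseteq Q$ we let $D_\B(P)=\bigcup_{x \in P} D_\B(x)$.
Different domains may overlap.

A set $X \subseteq V$ \emph{respects} $\B$ if it splits no domain.
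Its \emph{pattern} is then $\pi(X)=\{x \in Q \mid D_\B(x) \subseteq X\}$.
For $J \subseteq I$ and $P \subseteq Q$, let $d_J(P)$ be the number of indices in $J$ that have exactly one port in $P$.
If $X$ respects $\B$, then every selection has exactly $d_I(\pi(X))$ links crossing $X$.
We say that $X$ \emph{refutes} $\B$ if it respects $\B$ and $p(X)>d_I(\pi(X))$.
In that case no selection covers $p$.

The \emph{profile} of $\B$ is the function $h_\B$ on subsets of $Q$ given by
\[
h_\B(P)=\max\bigl(\{0\} \cup \{p(X) \mid X \text{ respects } \B \text{ and } \pi(X)=P\}\bigr).
\]
The sets with pattern $P$ form the interval from $D_\B(P)$ to $V \setminus D_\B(Q \setminus P)$, so each value takes at most one oracle call.
Lemma~\ref{lem:lattice} applies to this interval whenever $h_\B(P)>0$, because every vertex of $T$ is a port.
Some set refutes $\B$ if and only if $h_\B(P)>d_I(P)$ for some $P$.

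\begin{observation}\label{obs:mono}
If $\B' \subseteq \B$, then every set that respects $\B$ also respects $\B'$, with the same pattern.
Consequently, $h_{\B'}(P) \ge h_\B(P)$ for all $P$.
\end{observation}

To \emph{divide} $\B$ by a set $X$, we partition each list into at most four parts, according to which ends of a link lie in $X$, and form all sub-boxes that use one part of each list.
This gives at most $4^{|I|}$ sub-boxes.
The set $X$ respects all of them, and each selection of $\B$ belongs to exactly one.

\section{Covering a skew-supermodular function}\label{sec:cover}

This section proves Theorems~\ref{thm:cover} and~\ref{thm:helly}.
We begin with the structure of deficient sets in boxes that share a profile.
We then show how to grow a set of actual links in such boxes, and finally we turn this into a recursive algorithm.
Throughout, $|T| \le 2k$ and $|I| \le k$, so that $|Q| \le 4k$.

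\subsection{Stable boxes and their cores}

Let $\B$ be a box, and let $P' \subseteq P \subseteq Q$ be such that $P \setminus P'$ contains no port from $T$.
Consider the sets $X$ with
\[
D_\B(P') \subseteq X \subseteq V \setminus D_\B(Q \setminus P).
\]
These sets may split the domains of the ports in $P \setminus P'$.
If one of them is deficient, we let $C_\B(P',P)$ be the smallest maximizer of $p$ among them, which exists by Lemma~\ref{lem:lattice}.
The sets obtained in this way are the \emph{canonical sets} of $\B$, and there are at most $3^{4k}$ of them.

A \emph{chain} is a sequence of boxes $\B_0 \supseteq \B_1 \supseteq \dots \supseteq \B_q$, where $q=|I|$, such that every canonical set of $\B_{i-1}$ respects $\B_i$ for $1 \le i \le q$.
Until the end of Section~\ref{sec:scaffold} we fix a chain with $q \ge 1$ such that no set refutes $\B_0$.
We write $h=h_{\B_0}$ and $D_i=D_{\B_i}$.
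A box is \emph{stable} if it is a sub-box of $\B_q$ and its profile is $h$.

Suppose that $h(K)>0$, and that $\B$ is stable or equal to $\B_0$.
We write $Z_\B(K)=C_\B(K,K)$ for the smallest set that has pattern $K$ in $\B$ and $p$-value $h(K)$.
By Observation~\ref{obs:mono}, any stable boxes $\B' \subseteq \B$ satisfy
\begin{equation}\label{eq:nested}
Z_{\B'}(K) \subseteq Z_\B(K) \subseteq Z_{\B_0}(K).
\end{equation}

Next we examine what happens when some lists are left out.
A set $A \subseteq I$ is \emph{light} if $h(P) \le d_{I \setminus A}(P)+1$ for all $P \subseteq Q$.
For a light set $A$ and a stable box $\B$, define
\begin{align*}
\Pat(A) &= \{P \subseteq Q \mid h(P)>d_{I \setminus A}(P)\},\\
\F(A,\B) &= \{X \subseteq V \mid X \text{ respects } \B \text{ and } p(X)>d_{I \setminus A}(\pi(X))\}.
\end{align*}
Since $A$ is light, a set $X$ that respects $\B$ is in $\F(A,\B)$ if and only if $\pi(X) \in \Pat(A)$ and $p(X)=h(\pi(X))$.
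The empty pattern is not in $\Pat(A)$, because $T$ is a transversal.
The inclusion-minimal members of $\Pat(A)$ are the \emph{core patterns} of $A$.
They do not depend on $\B$.

\begin{lemma}\label{lem:cores}
Let $A$ be light, let $\B$ be stable, and let $\F=\F(A,\B)$.
\begin{enumerate}
\item The family $\F$ is closed under complement.
If $X,Y \in \F$, then $X \cap Y, X \cup Y \in \F$ or $X \setminus Y, Y \setminus X \in \F$.
\item The minimal members of $\F$ are exactly the sets $Z_\B(K)$ for the core patterns $K$ of $A$.
No member of $\F$ splits a minimal member, and no member of $\Pat(A)$ splits a core pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets that respect $\B$ are closed under complement, union, and intersection.
On these sets the function $p(X)-d_{I \setminus A}(\pi(X))$ is symmetric and satisfies \eqref{eq:sup} or \eqref{eq:neg} for every pair.
It is at most $1$, and it equals $1$ exactly on $\F$.
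This proves the first part.

Let $Z$ be a minimal member of $\F$, with pattern $K$.
If some $X \in \F$ split $Z$, then one of the proper subsets $Z \cap X$ and $Z \setminus X$ would be in $\F$, which is impossible.
Every pattern in $\Pat(A)$ is the pattern of a member of $\F$, so no such pattern splits $K$.
In particular, $K$ is a core pattern.
Also $Z=Z_\B(K)$, since $Z_\B(K)$ is a member of $\F$ contained in $Z$.
Conversely, if $K$ is a core pattern, then $Z_\B(K)$ contains a minimal member of $\F$.
That member has pattern $K$, so it equals $Z_\B(K)$.
\end{proof}

In particular, distinct core patterns of $A$ are disjoint.

\subsection{Growing a scaffold}\label{sec:scaffold}

We now replace the lists indexed by a light set $A$ with actual links.
These links need not cross every set in $\F(A,\B)$.
We require only that they do so together with some imaginary edges, one for each core pattern.
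Each imaginary edge joins a loose end of an actual link to the domain from which that end was taken.

When a link has been chosen for an index $i$, and $w$ is a port of $i$, we write $\bar w$ for the corresponding end of the link.

\begin{definition}
A \emph{scaffold} for a stable box $\B$ consists of
\begin{itemize}
\item a non-empty light set $A \subseteq I$,
\item links $H=(e_i)_{i \in A}$, where $e_i$ belongs to the $i$-th list of $\B_{q-|A|+1}$, and
\item for each core pattern $K$ of $A$, a port $x_K \in K$ of an index in $A$, called \emph{active},
\end{itemize}
such that the following two conditions hold.
\begin{enumerate}
\item[(S1)] For each core pattern $K$ and each port $w \ne x_K$ of an index in $A$, we have $\bar w \notin Z_\B(K)$.
\item[(S2)] For each stable box $\B' \subseteq \B$, every $W \in \F(A,\B')$ is crossed by a link of $H$, or separates $\bar x$ from $D_{\B'}(x)$ for some active port $x$.
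\end{enumerate}
The \emph{size} of the scaffold is $|A|$.
\end{definition}

The links of $H$ need not come from the lists of $\B$ itself.
By \eqref{eq:nested}, a scaffold for $\B$ is also a scaffold for every stable sub-box of $\B$.
Moreover, $\bar w \in D_0(w)$, and $Z_{\B_0}(K)$ has pattern $K$ in $\B_0$.
So \eqref{eq:nested} also gives
\begin{equation}\label{eq:hit}
\bar w \in Z_\B(K) \quad\Longrightarrow\quad w \in K.
\end{equation}

\begin{lemma}\label{lem:start}
For every stable box $\B$, a scaffold of size one can be found in time $2^{\OO(k)} n^{\OO(1)}$.
\end{lemma}
\begin{proof}
Take any index $i$, with ports $y$ and $z$, and any link $e_i$ in the $i$-th list of $\B_q$.
Let $A=\{i\}$.
No set refutes $\B_0$, so $h \le d_I$.
Hence $A$ is light, and every pattern in $\Pat(A)$ contains exactly one of $y$ and $z$.
For each core pattern, make the one that it contains active.
Condition (S1) follows from \eqref{eq:hit}.

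For (S2), let $W \in \F(A,\B')$.
One of $D_{\B'}(y)$ and $D_{\B'}(z)$ is inside $W$ and the other is outside.
Both $W$ and its complement contain minimal members of $\F(A,\B')$, so both $y$ and $z$ are active.
If $e_i$ does not cross $W$, then $W$ separates $\bar y$ from $D_{\B'}(y)$ or $\bar z$ from $D_{\B'}(z)$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:extend}
Suppose that we are given a scaffold for a stable box $\B$, with index set $A$ and links $H$, and a member of $\F(A,\B)$ that no link of $H$ crosses.
Then $A \ne I$, and a scaffold for $\B$ of size $|A|+1$ can be found in time $2^{\OO(k)} (n+m)^{\OO(1)}$, where $m$ is the total size of the lists of $\B_0$.
\end{lemma}
\begin{proof}
Let $J=I \setminus A$ and $i=q-|A|+1$, so that $1 \le i \le q$.
By (S2), the given set separates $\bar x$ from $D_\B(x)$ for the active port $x$ of some core pattern $K$.
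Put
\[
Z=Z_\B(K) \qquad\text{and}\qquad Z_0=Z_{\B_0}(K).
\]
The given set does not split $Z$, by Lemma~\ref{lem:cores}, and $D_\B(x) \subseteq Z$.
Hence $\bar x \notin Z$.
Together with (S1), this shows that
\begin{equation}\label{eq:clean}
Z \text{ contains no end of a link of } H.
\end{equation}

Every set between $Z$ and $Z_0$ has pattern $K$ in $\B$, and so has $p$-value at most $h(K)=p(Z)$.
By Lemma~\ref{lem:lattice}, there is a unique largest set $Y$ with
\[
Z \subseteq Y \subseteq Z_0 \setminus \{\bar x\} \qquad\text{and}\qquad p(Y)=h(K).
\]
The new link will have an end that lies, like $\bar x$, outside $Y$.

\begin{claim}\label{cl:link}
There is an index $j \in J$ whose ports $y,z$ both lie in $K$, and a link $e_j$ in the $j$-th list of $\B_{i-1}$, such that $\bar y \in Z_0 \setminus Y$.
\end{claim}
\begin{claimproof}
Let $K'=\{w \in K \mid D_{i-1}(w) \subseteq Y\}$.
This set contains all ports of $K$ that come from $T$.
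Since $Y \subseteq Z_0$, we have
\[
D_{i-1}(K') \subseteq Y \subseteq V \setminus D_{i-1}(Q \setminus K).
\]
Therefore the canonical set $C=C_{\B_{i-1}}(K',K)$ exists, and $p(C) \ge p(Y)=h(K)$.
By the definition of a chain, $C$ respects $\B_i$, and hence also $\B$.
Its pattern $K^*$ satisfies $K' \subseteq K^* \subseteq K$ and $p(C) \le h(K^*)$.

Suppose that $K^*=K$.
Then $p(C)=p(Y)$, so $C \subseteq Y$, because $C$ is the smallest maximizer.
But $x \in K^*$ gives $\bar x \in D_i(x) \subseteq C$, whereas $\bar x \notin Y$.
So $K^*$ is a proper subset of the core pattern $K$, and $K^* \notin \Pat(A)$.
It follows that
\[
d_J(K^*) \ge h(K^*) \ge p(C) \ge h(K) > d_J(K).
\]
Thus some index $j \in J$ is counted by $d_J(K^*)$ but not by $d_J(K)$.
It has one port $z \in K^*$ and one port $y \in K \setminus K^*$.
As $y \notin K'$, some link in the $j$-th list of $\B_{i-1}$ has $\bar y \notin Y$.
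Finally, $\bar y \in D_0(y) \subseteq Z_0$.
\end{claimproof}

The next claim ties $\bar y$ to $\bar x$, and it does so in all stable sub-boxes at once.

\begin{claim}\label{cl:tie}
Let $\B' \subseteq \B$ be stable, and let $X \in \F(A,\B')$ satisfy $K \subseteq \pi(X)$.
If $\bar x \notin X$, then $\bar y \notin X$.
\end{claim}
\begin{claimproof}
Both $X$ and $Z_0$ belong to $\F(A,\B')$.
The set $Z_0 \setminus X$ does not, because its pattern is empty.
By Lemma~\ref{lem:cores}, $X \cap Z_0 \in \F(A,\B')$.
So $X \cap Z_0$ and $Y$ both have pattern $K$ in $\B'$ and $p$-value $h(K)$, which is the largest value possible for this pattern.
By Lemma~\ref{lem:lattice}, their union also has $p$-value $h(K)$.
The union lies between $Z$ and $Z_0 \setminus \{\bar x\}$, so $X \cap Z_0 \subseteq Y$ by the choice of $Y$.
Since $\bar y \in Z_0 \setminus Y$, we get $\bar y \notin X$.
\end{claimproof}

Let $A'=A \cup \{j\}$, and let $H'$ consist of $H$ and $e_j$.
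All links of $H'$ lie in their lists in $\B_{i-1}=\B_{q-|A'|+1}$, as required.

\begin{claim}\label{cl:newcores}
The set $A'$ is light.
Its core patterns are the core patterns of $A$ other than $K$, together with some subsets of $K$, each of which contains $y$ or $z$.
\end{claim}
\begin{claimproof}
Suppose that $h(P) \ge d_{I \setminus A'}(P)+2$.
As $A$ is light, $P$ belongs to $\Pat(A)$ and contains exactly one of $y$ and $z$.
Then $P$ splits $K$, contrary to Lemma~\ref{lem:cores}.
So $A'$ is light.

We have $\Pat(A) \subseteq \Pat(A')$, and each pattern in $\Pat(A') \setminus \Pat(A)$ contains exactly one of $y$ and $z$.
Since $K \in \Pat(A')$, every core pattern of $A'$ is disjoint from $K$ or contained in $K$.
The families $\Pat(A)$ and $\Pat(A')$ agree on subsets of $Q \setminus K$.
So the core patterns of $A'$ disjoint from $K$ are exactly the core patterns of $A$ other than $K$.
A core pattern of $A'$ contained in $K$ either equals $K$ or is not in $\Pat(A)$.
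In both cases it contains $y$ or $z$.
\end{claimproof}

The core patterns disjoint from $K$ keep their active ports.
For a core pattern of $A'$ contained in $K$, we make $z$ active if the pattern contains $z$, and otherwise we make $y$ active.
It remains to check the two conditions.

\begin{claim}
The new scaffold satisfies (S1).
\end{claim}
\begin{claimproof}
Let $K_1$ be a core pattern of $A'$.
If $K_1$ is disjoint from $K$, then $\bar y,\bar z \notin Z_\B(K_1)$ by \eqref{eq:hit}, and the old condition (S1) covers all other ends.

Suppose that $K_1 \subseteq K$.
The set $Z$ is a member of $\F(A',\B)$ that intersects the minimal member $Z_\B(K_1)$, so $Z_\B(K_1) \subseteq Z \subseteq Y$.
Hence $Z_\B(K_1)$ does not contain $\bar y$, and by \eqref{eq:clean} it contains no end of a link of $H$.
If it contains $\bar z$, then $z \in K_1$ by \eqref{eq:hit}, and $z$ is the active port of $K_1$.
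\end{claimproof}

\begin{claim}
The new scaffold satisfies (S2).
\end{claim}
\begin{claimproof}
Let $\B' \subseteq \B$ be stable, and suppose that $W \in \F(A',\B')$ violates the new condition (S2).
Then $e_j$ does not cross $W$.
Replacing $W$ by its complement if necessary, we may assume that $\bar y,\bar z \notin W$.
Let $Z'=Z_{\B'}(K)$.
This set belongs to $\F(A,\B') \subseteq \F(A',\B')$, and $Z' \subseteq Z$.

Suppose that $W \cap Z' \in \F(A',\B')$.
Then $W$ contains a minimal member of this family whose pattern is a subset of $K$.
The active port $w$ of that pattern is $y$ or $z$, and $W$ separates $\bar w$ from $D_{\B'}(w)$.
This contradicts the choice of $W$.
By Lemma~\ref{lem:cores}, we therefore have $W \setminus Z' \in \F(A',\B')$.
The pattern of $W \setminus Z'$ contains neither $y$ nor $z$, so in fact $W \setminus Z' \in \F(A,\B')$.

We apply the old condition (S2) to $W \setminus Z'$.
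By \eqref{eq:clean}, $Z'$ contains no end of a link of $H$.
It is also disjoint from $D_{\B'}(w)$ for every old active port $w \ne x$, since such a port is not in $K$.
Thus $W \setminus Z'$ agrees with $W$ on all these vertices.
So no link of $H$ crosses $W \setminus Z'$, and no old active port other than $x$ can witness (S2).
It follows that $W \setminus Z'$ separates $\bar x$ from $D_{\B'}(x)$.
As $D_{\B'}(x) \subseteq Z'$, this means that $\bar x \in W \setminus Z'$.

Now let $X$ be the complement of $W \setminus Z'$.
We have $X \in \F(A,\B')$ and $K \subseteq \pi(X)$, and $X$ contains $\bar y$ but not $\bar x$.
This contradicts Claim~\ref{cl:tie}.
\end{claimproof}

Core patterns can be read off from $h$, the sets $Z$, $Z_0$, $Y$, and $C$ are computed by Lemma~\ref{lem:lattice}, and $e_j$ is found by scanning a list.
This gives the running time.
\end{proof}

\subsection{Assembling the algorithm}

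A \emph{refutation} of a box $\B$ is a collection of pairs $(\B',W)$ such that $W$ refutes the sub-box $\B'$ of $\B$, and every selection of $\B$ is a selection of one of these sub-boxes.

\begin{lemma}\label{lem:solve}
Suppose that we are given a transversal of size at most $2k$ and a box $\B_0$ with at most $k$ lists, of total size $m$.
In time $\dexp (n+m)^{\OO(1)}$ we can find either a selection of $\B_0$ that covers $p$, or a refutation of $\B_0$ with at most $\dexp$ pairs.
\end{lemma}
\begin{proof}
We use two mutually recursive procedures, and the transversal $T$ is the same in all calls.
The procedure \textsc{Solve}$(p,\B_0)$ returns a covering selection of $\B_0$ or a refutation of $\B_0$.
The procedure \textsc{Grow} receives a chain starting at $\B_0$, a stable box $\B$, and a scaffold for $\B$.
It returns a covering selection of $\B_0$ or a refutation of $\B$.

\medskip\noindent
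\textsc{Solve}$(p,\B_0)$ works as follows.
\begin{enumerate}
\item Compute the profile $h$ of $\B_0$.
If some set $W$ refutes $\B_0$, return the single pair $(\B_0,W)$.
Otherwise, if $I=\emptyset$, return the empty selection.
It covers $p$, because in this case every set respects $\B_0$.
\item Divide $\B_0$ by all its canonical sets, one after another.
Divide each resulting box by its own canonical sets, and continue for $q=|I|$ rounds in total.
This produces chains $\B_0 \supseteq \dots \supseteq \B_q$ whose last boxes partition the selections of $\B_0$.
\item For each chain, if the profile of $\B_q$ differs from $h$, call \textsc{Solve}$(p,\B_q)$.
Otherwise $\B_q$ is stable, and we call \textsc{Grow} on it with the scaffold of Lemma~\ref{lem:start}.
\end{enumerate}

\noindent
\textsc{Grow}, given $\B$ and a scaffold with index set $A$ and links $H$, works as follows.
\begin{enumerate}
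\item Let $J=I \setminus A$, and let $\B|_J$ consist of the lists of $\B$ indexed by $J$.
Call \textsc{Solve}$(p-d_H,\B|_J)$.
If it returns a selection, add $H$ to it and return the result, which is a selection of $\B_0$ that covers $p$.
\item Otherwise we have a refutation of $\B|_J$ with respect to $p-d_H$.
For each of its pairs $(\mathcal{C},W)$, add to $\mathcal{C}$ the lists of $\B$ indexed by $A$, and divide the resulting box by $W$.
Every selection of $\B$ belongs to one of the boxes $\B'$ so obtained.
The set $W$ respects $\B'$ and satisfies
\begin{equation}\label{eq:viol}
p(W)>d_H(W)+d_J(\pi(W)).
\end{equation}
\item For each such $\B'$, if its profile differs from $h$, call \textsc{Solve}$(p,\B')$.
Otherwise $\B'$ is stable, and our scaffold is a scaffold for $\B'$.
Since $A$ is light, \eqref{eq:viol} gives $W \in \F(A,\B')$ and $d_H(W)=0$.
Apply Lemma~\ref{lem:extend} to $\B'$ and $W$, and call \textsc{Grow} on $\B'$ with the larger scaffold.
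\end{enumerate}

In both procedures, if a call in step~3 returns a covering selection, we return it.
Otherwise we return the union of the refutations obtained in step~3.
Correctness follows by induction once we know that the recursion is finite.

Let $M(q)$ be the largest total number of calls in an execution of \textsc{Solve} on a box with at most $q$ lists.
Then $M(0)=1$.
A refutation returned by such an execution has at most $M(q)$ pairs, since each pair is created by a different call.
For $q \ge 1$, consider the tree formed by the initial call and the calls reached from it through step~3 only.
All of them use the same function $p$ and the same index set $I$.

We first bound the depth of this tree.
Along a path from the root, the boxes shrink, and successive calls of \textsc{Solve} have different profiles.
By Observation~\ref{obs:mono}, the sum $\sum_{P \subseteq Q} h(P)$ strictly increases from one such call to the next.
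A call of \textsc{Solve} has children only if $h \le d_I$, and then this sum is at most $k2^{4k}$.
There are at most $k$ consecutive calls of \textsc{Grow} on the path, because the scaffold grows each time.
The depth is therefore $2^{\OO(k)}$.

A call of \textsc{Solve} has at most $4^{k^2 3^{4k}}$ children.
A call of \textsc{Grow} has at most $4^k M(q-1)$ children, and it also starts one execution with fewer lists, because $A \ne \emptyset$.
Hence
\[
\log M(q) \le 2^{\OO(k)} \bigl(1+\log M(q-1)\bigr),
\]
which gives $M(k) \le \dexp$.
Every function in the recursion arises from the original $p$ by subtracting the cut function of at most $k$ links, so Observation~\ref{obs:residual} provides its oracle.
Each call thus takes time $\dexp (n+m)^{\OO(1)}$, not counting the calls that it makes.
\end{proof}

To pass from a single set $L$ to lists, we use color coding~\cite{AYZ95} in the following deterministic form.

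\begin{theorem}[\cite{NSS95}]\label{thm:hash}
For a set $L$ and an integer $1 \le q \le |L|$, one can compute in time $2^{\OO(q)} |L|^{\OO(1)}$ a family of functions $L \to \{1,\ldots,q\}$ such that every $q$-element subset of $L$ is mapped bijectively by one of them.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If no set is deficient, return the empty set.
Otherwise compute a minimal transversal $T$.
If $|T|>2k$, there is no solution by Lemma~\ref{lem:transversal}.
For each $1 \le q \le \min(k,|L|)$ and each surjective function in the family of Theorem~\ref{thm:hash}, apply Lemma~\ref{lem:solve} to the box whose lists are the $q$ color classes.
These lists are disjoint, so each selection is a set of at most $k$ distinct links.
Conversely, every solution is a selection of one of these boxes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Let $T$ be a minimal transversal.
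If $|T| \le 2k$, apply Lemma~\ref{lem:solve} to $(L_1,\ldots,L_k)$ and take the sets that appear in the refutation.
Otherwise, Lemma~\ref{lem:transversal} gives disjoint sets whose $p$-values sum to more than $2k$.
At most $2k+1$ of these sets already have this property, and no $k$ links cross each of them often enough.
\end{proof}

\section{Survivable network augmentation}\label{sec:sndp}

We now apply Theorem~\ref{thm:cover} to networks.
The reductions are standard, and we include them for completeness.

\subsection{Edge and element connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a graph or hypergraph on $V$, and let $d_G(X)$ be the total capacity of the edges that $X$ splits.
Let $R(X)$ be the largest requirement $r(u,v)$ with $u \in X$ and $v \notin X$, where $R(\emptyset)=R(V)=0$.
By Menger's theorem, a set of links meets all requirements if and only if it covers $p=R-d_G$.

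The function $R$ is symmetric and, as shown by Frank~\cite{Fra92}, skew-supermodular.
To see the latter, note that complementing $X$ or $Y$ exchanges \eqref{eq:sup} and \eqref{eq:neg}.
So we may assume that $X \cap Y$ has the smallest $R$-value among the four regions determined by $X$ and $Y$.
Then $R(X) \le \max(R(X \cap Y),R(X \setminus Y))=R(X \setminus Y)$, and likewise $R(Y) \le R(Y \setminus X)$.
Since $d_G$ is a cut function, $p$ is also symmetric and skew-supermodular.

To answer an oracle call $(U,U')$, go through all ordered pairs of distinct vertices $u \in U'$ and $v \notin U$.
For each pair, compute the minimum of $d_G(X)$ over $U \cup \{u\} \subseteq X \subseteq U' \setminus \{v\}$ by a maximum flow, and subtract it from $r(u,v)$.
The answer is the largest of these numbers and $0$.
Theorem~\ref{thm:cover} now gives the claimed running time.

For element connectivity, replace each non-terminal $v$ by a vertex $v_e$ for every edge or link $e$ incident to $v$, and let $e$ end at $v_e$ instead of $v$.
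Add one hyperedge of capacity one that contains all the vertices $v_e$.
For any set of chosen links, element-disjoint paths between terminals in the original graph correspond to edge-disjoint paths in the new hypergraph.
So this case reduces to the previous one, with the same $k$.
\end{proof}

\subsection{Links with costs}

Because Lemma~\ref{lem:solve} accepts arbitrary lists, we can prescribe the cost of each link in the solution.

\begin{corollary}\label{cor:costs}
In Theorems~\ref{thm:main} and~\ref{thm:cover}, suppose that the links have non-negative costs, and that we seek a cheapest solution with at most $k$ links.
\begin{enumerate}
\item If the costs take at most $c$ distinct values, we can find an optimal solution, at the price of a factor $c^k$ in the running time.
\item For arbitrary costs and $\varepsilon>0$, we can find a solution with at most $k$ links whose cost is at most $1+\varepsilon$ times the optimum, at the price of a factor $|L|\,(k/\varepsilon+2)^k$.
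\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, take each box in the proof of Theorem~\ref{thm:cover}, and try all ways of restricting each list to its links of a single cost.
All selections of a restricted box have the same cost, so the cheapest solution found is optimal.

For the second part, we may assume that the empty set is not a solution.
Try each possible value $\gamma$ for the largest cost of a link in an optimal solution, and discard the links that cost more than $\gamma$.
If $\gamma>0$, round the remaining costs up to multiples of $\varepsilon\gamma/k$.
At most $k/\varepsilon+2$ distinct values remain, so the first part applies.
For the correct $\gamma$, rounding increases the cost of a solution by at most $\varepsilon\gamma$, which is at most $\varepsilon$ times the optimum.
We return the solution of least original cost among those found.
\end{proof}

\section{Conclusions}\label{sec:concl}

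We have shown that the number of new edges is by itself enough to make undirected survivable network design fixed-parameter tractable, for both edge and element connectivity.
Two questions stand out.

The first concerns the running time.
Our double-exponential bound comes from keeping track of the entire profile and from nesting $k$ levels of refutations.
We do not know whether time $2^{k^{\OO(1)}} N^{\OO(1)}$ is possible, or whether the number of sets in Theorem~\ref{thm:helly} can be reduced to $2^{k^{\OO(1)}}$.

The second is whether a cheapest solution can be found exactly in FPT time when the costs are arbitrary.
In Claim~\ref{cl:link} we choose a link by its position alone, and it may be more expensive than the link it stands in for.
This is why our method needs the costs within each list to be nearly equal.

\begin{thebibliography}{WGMV95}

\bibitem[AYZ95]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
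Color-coding.
\emph{J. ACM}, 42(4), 1995.

\bibitem[BFG$^+$14]{BFG14}
M.~Basavaraju, F.~V. Fomin, P.~A. Golovach, P.~Misra, M.~S. Ramanujan, and S.~Saurabh.
Parameterized algorithms to preserve connectivity.
In \emph{ICALP}, 2014.

\bibitem[CK14]{CK14}
C.~Chekuri and N.~Korula.
A graph reduction step preserving element-connectivity and packing Steiner trees and forests.
\emph{SIAM J. Discrete Math.}, 28(2), 2014.

\bibitem[DW71]{DW71}
S.~E. Dreyfus and R.~A. Wagner.
The Steiner problem in graphs.
\emph{Networks}, 1(3), 1971.

\bibitem[ET76]{ET76}
K.~P. Eswaran and R.~E. Tarjan.
Augmentation problems.
\emph{SIAM J. Comput.}, 5(4), 1976.

\bibitem[FJW06]{FJW06}
L.~Fleischer, K.~Jain, and D.~P. Williamson.
Iterative rounding 2-approximation algorithms for minimum-cost vertex connectivity problems.
\emph{J. Comput. Syst. Sci.}, 72(5), 2006.

\bibitem[FML22]{FML22}
A.~E. Feldmann, A.~Mukherjee, and E.~J. van Leeuwen.
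The parameterized complexity of the survivable network design problem.
In \emph{SOSA}, 2022. arXiv:2111.02295.

\bibitem[FPST19]{FPST19}
G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
Progressive algorithms for domination and independence.
In \emph{STACS}, 2019. arXiv:1811.06799.

\bibitem[Fra92]{Fra92}
A.~Frank.
Augmenting graphs to meet edge-connectivity requirements.
\emph{SIAM J. Discrete Math.}, 5(1), 1992.

\bibitem[GU10]{GU10}
J.~Guo and J.~Uhlmann.
Kernelization and complexity results for connectivity augmentation problems.
\emph{Networks}, 56(2), 2010.

\bibitem[HZ23]{HZ23}
D.~Hathcock and M.~Zlatin.
Approximation algorithms for Steiner connectivity augmentation.
arXiv:2308.08690, 2023.

\bibitem[Jai01]{Jai01}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
\emph{Combinatorica}, 21(1), 2001.

\bibitem[KT26]{KT26}
T.~Korhonen and M.~Thorup.
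Connectivity augmentation is fixed-parameter tractable.
arXiv:2605.11757, 2026.

\bibitem[MV15]{MV15}
D.~Marx and L.~A. V\'egh.
Fixed-parameter algorithms for minimum-cost edge-connectivity augmentation.
\emph{ACM Trans. Algorithms}, 11(4), 2015.

\bibitem[Nag03]{Nag03}
H.~Nagamochi.
An approximation for finding a smallest 2-edge-connected subgraph containing a specified spanning tree.
\emph{Discrete Appl. Math.}, 126(1), 2003.

\bibitem[NSS95]{NSS95}
M.~Naor, L.~J. Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization.
In \emph{FOCS}, 1995.

\bibitem[Nut24]{Nut24}
Z.~Nutov.
Parameterized algorithms for node connectivity augmentation problems.
In \emph{ESA}, 2024. arXiv:2209.06695.

\bibitem[WGMV95]{WGMV95}
D.~P. Williamson, M.~X. Goemans, M.~Mihail, and V.~V. Vazirani.
A primal-dual approximation algorithm for generalized Steiner network problems.
\emph{Combinatorica}, 15(3), 1995.

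\end{thebibliography}

\end{document}
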